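\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}

\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Moments of the transmission eigenvalues and proper delay times
from two exact identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mezzadri and Simm determined the first three terms of the large-$n$
expansions of the moments of the transmission eigenvalues and proper
delay times in chaotic cavities, and the first two terms for the
Selberg-like integrals. We derive these results from a single formula,
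whose proof is short, self-contained and valid for every $\beta>0$.
Integration by parts gives two exact identities in one variable, and a
lemma of linear algebra reduces them to one equation for the mean
resolvent. No finite-$n$ evaluation of the moments, hierarchy of
correlators or concentration estimate is required. The formula includes
the second corrections for $\beta=4$, and it confirms the expression
that Mezzadri and Simm conjectured for Andreev billiards with $\beta=1$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The electric current through a ballistic cavity attached to two leads is
determined by the transmission eigenvalues $x_1,\dots,x_n\in[0,1]$ of
its scattering matrix. When the classical dynamics is chaotic, Random
Matrix Theory predicts \cite{Bee97,DBB10} that their joint probability
density function (\emph{j.p.d.f.}) is that of a Jacobi ensemble,
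\begin{equation}
\label{eq:jacobi}
\frac1C\prod_{j=1}^n x_j^{\beta(b+1)/2-1}(1-x_j)^{\beta(a+1)/2-1}
\prod_{i<j}|x_i-x_j|^\beta .
\end{equation}
Here $C$ denotes a normalization constant and $\beta\in\{1,2,4\}$ labels
the symmetry class. If the leads carry $n$ and $un$ channels, then
\begin{equation}
\label{eq:par_trans}
a=\frac{2+\delta}{\beta}-1,\qquad b=(u-1)n .
\end{equation}
The parameter $\delta$ vanishes except for Andreev billiards, where the
cavity is coupled to a superconductor.

The duration of the scattering process is described by the proper delay
times, the eigenvalues of the Wigner-Smith matrix. For this problem $n$
is the total number of channels. In suitable units the delay times are
$x_j=n/\gamma_j$, where the $\gamma_j>0$ have the Laguerre
\emph{j.p.d.f.}
\begin{equation}
\label{eq:laguerre}
\frac1C\prod_{j=1}^n\gamma_j^{\beta n(w-1)/2}e^{-\beta\gamma_j/2}
\prod_{i<j}|\gamma_i-\gamma_j|^\beta
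\end{equation}
with $w=2$ \cite{BFB97}. Following \cite{MS12}, we keep $w$ as a free
parameter. A third problem, that of the \emph{Selberg-like integrals},
concerns the density \eqref{eq:jacobi} with
\begin{equation}
\label{eq:par_selberg}
a=(v-1)n,\qquad b=(u-1)n .
\end{equation}

In each case the quantities of interest are the averages $\av{p_k}$ of
\[
p_k:=\frac1n\bigl(x_1^k+\dots+x_n^k\bigr)
\]
as $n\to\infty$ with $k$ fixed. Throughout the paper $\beta>0$,
$\delta>-2$, $u\ge1$ and $w>1$ are constants, and so is $v\ge1$ in
\eqref{eq:par_selberg}.

Mezzadri and Simm \cite{MS12} obtained the leading term and first
correction in all three problems for $\beta\in\{1,2,4\}$. They also
found the second corrections for the delay times when $\beta\in\{1,2\}$,
and for the transmission eigenvalues when $\beta=2$ or
$(\beta,\delta)=(1,0)$. For $\beta=1$ and $\delta\ne0$ they stated a
conjecture. Their results extended earlier random matrix calculations,
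such as \cite{BB96,Nov11}, and matched the semiclassical predictions of
\cite{BHN08,BK10,BK11}. The proofs start from the finite-$n$ formulae of
\cite{MS11} and proceed case by case, ending in identities among Jacobi
polynomials that are best verified by computer. Our purpose is to give a
simpler proof.

Several other routes to such expansions are now known. Dumitriu and
Paquette \cite{DP12} used symmetric functions to find the first
correction for the Jacobi ensembles with arbitrary $\beta$. Cunden
\textit{et al.}~\cite{CMSV16} derived recursions for the moments of the
delay times when $\beta\in\{1,2\}$, starting from expressions for the
density in terms of Laguerre polynomials. Rahman and Forrester
\cite{RF21} used dualities for Selberg correlation integrals to obtain
differential equations for the resolvent, of order three for $\beta=2$
and five for $\beta\in\{1,4\}$.

The most direct earlier approach, and the closest to ours, is that of
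Forrester, Rahman and Witte \cite{FRW17}. They computed low-order terms
for the positive moments of the Laguerre and Jacobi ensembles with
arbitrary $\beta$. Using Aomoto's integration by parts \cite{Aom87},
they derive the hierarchy of loop equations for the multipoint
resolvents, and convert it by induction into a hierarchy for the
connected correlators. They then insert a $1/n$ expansion of these
correlators, for whose existence and form they refer to the analytic
theory of Borot and Guionnet \cite{BG13}.

We use the same integration by parts, and our two identities are the
first two loop equations at coinciding points. The simplification is in
what follows them. The expressions produced by integration by parts can
themselves be used as coordinates in place of the $p_k$. In these
coordinates Cramer's rule shows that the expansions exist, and the
Leibniz rule bounds the fluctuations (Lemma~\ref{le:key}). This argument
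replaces both the hierarchy and the appeal to \cite{BG13}. It needs no
control of the extreme eigenvalues, so it applies unchanged to the delay
times, which are unbounded functions of the $\gamma_j$. All three
problems are then solved by one calculation (Theorem~\ref{th:main}). In
view of \cite{DP12,FRW17}, we claim no priority for the extension of the
Jacobi formulae to general $\beta$.

The paper is arranged as follows. In Sec.~\ref{se:prelim} we put the
three ensembles in a common form; Sec.~\ref{se:general} contains the
proof of the general formula; in Secs.~\ref{se:transport}
and~\ref{se:selberg} we read off the results of \cite{MS12} and their
conjecture; Sec.~\ref{se:conclusions} discusses the scope of the method.
The classical power series used to extract coefficients are listed in
Appendix~\ref{ap:series}.

\section{Preliminaries}
\label{se:prelim}

\subsection{Generating Functions}
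We shall see that $\av{p_k}$ has an expansion in powers of $1/n$. As in
\cite{MS12}, the coefficient of $n^{-g}$ is denoted by
$\T^{(\beta,\delta)}_{k,g}(u)$ for the transmission eigenvalues,
$\D^{(\beta)}_{k,g}(w)$ for the delay times and
$\M^{(\beta)}_{k,g}(u,v)$ for the Selberg-like integrals. We write
\[
\T^{(\beta,\delta)}_g(u,s):=\sum_{k\ge1}\T^{(\beta,\delta)}_{k,g}(u)s^k,
\]
define $\D^{(\beta)}_g$ and $\M^{(\beta)}_g$ likewise, and omit
parameters when no confusion can arise.

Let $\K$ be the ring of real rational functions of $n$ that remain
bounded as $n\to\infty$. An element of $\K$ is invertible exactly when
its limit is non-zero. We identify functions of $n$ that agree for all
large $n$.

All series below are formal Laurent series in $s=1/z$, with finitely
many positive powers of $z$. Primes on them denote derivatives in $z$,
and averages are taken coefficient by coefficient. A series is
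$O(n^{-g})$ if each of its coefficients lies in $n^{-g}\K$. This
property is preserved by differentiation, by multiplication by an $O(1)$
series, and by division by an $O(1)$ series whose leading coefficient is
invertible.

\subsection{A Common Form for the Ensembles}
In each problem the \emph{j.p.d.f.} of the $x_j$ is
\[
\mathcal P=\frac1C\prod_{j}\omega(x_j)\prod_{i<j}|x_i-x_j|^\beta .
\]
For the delay times, substituting $\gamma_j=n/x_j$ in
\eqref{eq:laguerre} gives
\[
\omega(x)=x^{-\beta n(w+1)/2+\beta-2}\,e^{-\beta n/(2x)},\qquad x>0 .
\]
We regard the transmission eigenvalues as the case $v=1+a/n$ of
\eqref{eq:par_selberg}, with the constant $a$ given by
\eqref{eq:par_trans}. Differentiation shows that both weights satisfy
\begin{equation}
\label{eq:pearson}
(\sigma\omega)'=\frac\beta2\,(n\ell+\sigma')\,\omega,\qquad
\sigma(x):=x^2-\theta x,\qquad \ell(x):=(c-2)x+d,
\end{equation}
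with the following parameters:
\begin{equation}
\label{eq:table}
\begin{array}{l|ccc|cc}
 &\theta&c&d&A&B\\ \hline
\text{Jacobi ensembles}&1&u+v&1-u&u(u+v-1)&v\\
\text{delay times}&0&1-w&1&w&1
\end{array}
\end{equation}
The last two columns are $A:=(c-1)(\theta-d)$ and $B:=(c-1)\theta+d$, so
that $B-A=cd$. In all three problems the entries belong to $\K$ and $c$
is invertible in $\K$. We may therefore define a series $y=cz+\cdots$,
with coefficients in $\K$, by
\begin{equation}
\label{eq:y}
y^2=\ell(z)^2+4(c-1)\sigma(z)=c^2z^2-2(A+B)z+d^2 .
\end{equation}
Finally, we set
\[
\nu:=\frac2\beta-1,\qquad h:=\frac\nu n,\qquad
\eta:=\frac{2}{\beta n^2}=\frac{1+\nu}{n^2}.
\]

\section{Arbitrary Symmetry}
\label{se:general}

\subsection{Exact Results for Finite $n$}
Let $\A:=\K[p_1,p_2,\dots]$ and $p_0=1$. For $k\ge1$ define
\begin{equation}
\label{eq:q}
q_k:=\sum_{i+j=k}p_ip_j-\theta\sum_{i+j=k-1}p_ip_j
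+(c-2)p_k+d\,p_{k-1}+h(k-1)(p_k-\theta p_{k-1}),
\end{equation}
where $i,j\ge0$. Put $f_k(x):=\sigma(x)x^{k-1}=x^{k+1}-\theta x^k$. The
vector field $X_k:=\sum_if_k(x_i)\,\partial/\partial x_i$ acts on $\A$
as the $\K$-linear derivation given by
\begin{equation}
\label{eq:X}
X_kp_j=j\,(p_{j+k}-\theta p_{j+k-1}).
\end{equation}
The next lemma is the classical integration by parts
\cite{Aom87,Joh98,FRW17}.

\begin{lemma}
\label{le:parts}
For every $F\in\A$, every $k\ge1$ and all sufficiently large $n$,
\begin{equation}
\label{eq:parts}
\av{q_kF}=-\eta\av{X_kF}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\beta>0$, the function $f_k(x_i)F\mathcal P$ is locally
absolutely continuous in $x_i$, and the singularities
$|x_i-x_j|^{\beta-1}$ of its derivative are integrable. All the
integrals converge at the endpoints and there are no boundary terms. For
the Jacobi ensembles this holds because $a,b>-1$. For the delay times,
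$\mathcal P$ vanishes exponentially at $x_i=0$ and decays like
$x_i^{-\beta n(w-1)/2-2}$ at infinity, which suffices when $n$ is large.
Hence the integral of $\sum_i\partial_{x_i}\bigl(f_k(x_i)F\mathcal
P\bigr)$ is zero. By \eqref{eq:pearson} this says that
$\av{X_kF}+\av{ZF}=0$, where
\[
Z=\sum_i\Bigl((k-1)\sigma(x_i)x_i^{k-2}
+\frac\beta2\bigl(n\ell(x_i)+\sigma'(x_i)\bigr)x_i^{k-1}\Bigr)
+\frac\beta2\sum_{i\ne j}\frac{f_k(x_i)-f_k(x_j)}{x_i-x_j}.
\]
Add the diagonal terms $\frac\beta2f_k'(x_i)$ to the double sum and
subtract them from the single sum. The terms containing $\sigma'$
cancel, leaving
\[
\eta Z=\frac1{n^2}\sum_{i,j}\frac{f_k(x_i)-f_k(x_j)}{x_i-x_j}
+\frac1n\sum_i\Bigl(\ell(x_i)x_i^{k-1}+h(k-1)\sigma(x_i)x_i^{k-2}\Bigr)
=q_k. \qedhere
\]
\end{proof}

From now on $\sigma$ and $\ell$ are evaluated at $z$. We introduce the
resolvent $G$ and a shifted version $Y$, together with the mean and
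variance of $Y$:
\[
G:=\sum_{k\ge0}p_kz^{-k-1},\quad Y:=2\sigma G+\ell,\quad
W:=\av{Y},\quad \xi:=Y-W,\quad V:=\av{\xi^2}.
\]
Like $y$, the series $W$ begins with the term $cz$.

\begin{proposition}
\label{pr:two}
The following identities hold exactly:
\begin{subequations}
\begin{align}
\label{eq:first}
W^2+V&=y^2+2h\sigma(W'-c),\\
\label{eq:second}
2WV+\av{\xi^3}-h\sigma V'&=-2\eta\sigma^2W''.
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
We have $\sigma G=z+\sum_{k\ge1}(p_k-\theta p_{k-1})z^{1-k}$. Thus
\eqref{eq:q} and \eqref{eq:X} give
\begin{align*}
\sum_{k\ge1}q_kz^{-k}&=\sigma G^2+\ell G-(c-1)-h\bigl((\sigma G)'-1\bigr),\\
\sum_{k\ge1}z^{-k}X_kG&=\sum_{m\ge2}\binom m2(p_m-\theta p_{m-1})z^{-m-1}
=\tfrac12(\sigma G)''.
\end{align*}
In terms of $Y$ these equations read
\[
E:=4\sigma\sum_{k\ge1}q_kz^{-k}=Y^2-y^2-2h\sigma(Y'-c),\qquad
\sum_{k\ge1}z^{-k}X_kY=\tfrac12\sigma Y''.
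\]
Lemma~\ref{le:parts}, applied to $F=1$ and to the coefficients of $\xi$,
yields $\av E=0$ and $\av{E\xi}=-2\eta\sigma^2W''$. Substituting
$Y=W+\xi$ turns these into \eqref{eq:first} and \eqref{eq:second}.
\end{proof}

\subsection{Existence of the Expansions and Size of the Fluctuations}

\begin{lemma}
\label{le:key}
If $F\in\A$, then $\av F\in\K$. Moreover, for $F_1,F_2,F_3\in\A$ and
$\widetilde F_i:=F_i-\av{F_i}$,
\[
\bigl\langle\widetilde F_1\widetilde F_2\bigr\rangle\in n^{-2}\K,\qquad
\bigl\langle\widetilde F_1\widetilde F_2\widetilde F_3\bigr\rangle\in n^{-4}\K .
\]
\end{lemma}

\begin{proof}
Give $p_k$ the weight $k$, and let $\A_m$ consist of the polynomials of
weight at most $m$. By \eqref{eq:q}, $q_k\in\A_k$ and
\[
q_k=\bigl(c+(k-1)h\bigr)p_k+(\text{a polynomial in }p_1,\dots,p_{k-1}).
\]
The coefficient of $p_k$ is invertible in $\K$, so we can solve
successively for $p_1,p_2,\dots$ in terms of the $q_k$. It follows that
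$\A_m$ is spanned over $\K$ by $1$ and the non-empty products
$q_{k_1}\cdots q_{k_l}$ with $k_1+\dots+k_l\le m$. Call these products
$e_1,\dots,e_N$.

Each $e_i$ has the form $q_kF$ with $F\in\A_{m-k}$, and then
$X_kF\in\A_m$ by \eqref{eq:X}. For large $n$, Lemma~\ref{le:parts}
therefore gives a finite linear system
\[
\av{e_i}=\eta\Bigl(t_i+\sum_{j=1}^NM_{ij}\av{e_j}\Bigr),\qquad
t_i,M_{ij}\in\K .
\]
Its determinant $\det(1-\eta M)$ tends to $1$. By Cramer's rule
$\av{e_i}\in\K$, which proves the first assertion.

Let $I$ be the ideal of $\A$ generated by the $q_k$.
Equation~\eqref{eq:parts} now shows that $\av{I}\subset\eta\K$. By the
Leibniz rule $X_k$ maps $I^2$ into $I$, so \eqref{eq:parts} also shows
that $\av{I^3}\subset\eta^2\K$. Since $\A=\K+I$, we may subtract
constants and assume that $F_1,F_2,F_3\in I$. Then
\begin{align*}
\bigl\langle\widetilde F_1\widetilde F_2\bigr\rangle
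&=\av{F_1F_2}-\av{F_1}\av{F_2}\in\eta\K,\\
\bigl\langle\widetilde F_1\widetilde F_2\widetilde F_3\bigr\rangle
&=\av{F_1F_2F_3}-\sum_{\text{cyclic}}\av{F_1}\av{F_2F_3}
+2\av{F_1}\av{F_2}\av{F_3}\in\eta^2\K. \qedhere
\end{align*}
\end{proof}

\begin{remark}
Equation~\eqref{eq:parts} makes the $q_k$ behave like centred Gaussian
variables with variance of order $\eta$, and the last step of the proof
is the familiar counting behind Wick's formula. Solving
integration-by-parts relations algebraically, as a perturbation of the
equations $q_k=0$, is a standard idea in field theory; see
\cite{GJF12} for an account.
\end{remark}

\subsection{The First Three Terms}
Let $S:=y/z$, regarded as a power series in $s=1/z$. Thus
\begin{equation}
\label{eq:S}
S^2=c^2-2(A+B)s+d^2s^2,\qquad S(0)=c .
\end{equation}
We also define
\begin{equation}
\label{eq:rho}
\rho:=\frac{c^2-(A+B)s}{S^2}-\frac cS=1-\frac{s\,\partial_sS}{S}-\frac cS .
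\end{equation}

\begin{theorem}
\label{th:main}
Let $\beta>0$. In each of the three problems, $\av{p_k}$ is given for
large $n$ by a convergent power series in $1/n$, and
\begin{equation}
\label{eq:main}
\sum_{k\ge1}\av{p_k}s^k=H_0+\frac{H_1}{n}+\frac{H_2}{n^2}+O(n^{-3}),
\end{equation}
where, with the parameters \eqref{eq:table},
\begin{subequations}
\label{eq:H}
\begin{align}
\label{eq:H0}
H_0&=\frac{S-c+(2\theta-d)s}{2(1-\theta s)},\\
\label{eq:H1}
H_1&=\frac\nu2\,\rho,\\
\label{eq:H2}
H_2&=\nu^2\rho\left(\frac{2-\theta s}{2S}+\frac{c(1-\theta s)}{S^2}\right)
-(1+\nu+5\nu^2)\frac{ABs^2(1-\theta s)}{S^5}.
\end{align}
\end{subequations}
\end{theorem}

\begin{proof}
By Lemma~\ref{le:key}, $\av{p_k}\in\K$, which gives the first statement.
The same lemma gives $W=O(1)$, $V=O(n^{-2})$ and $\av{\xi^3}=O(n^{-4})$.
Hence \eqref{eq:second} reduces to $V=-\eta\sigma^2W''/W+O(n^{-3})$, and
\eqref{eq:first} becomes an equation for $W$ alone:
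\begin{equation}
\label{eq:closed}
W^2-y^2=2h\sigma(W'-c)+\eta\sigma^2\frac{W''}{W}+O(n^{-3}).
\end{equation}

Put $U:=W-y$ and $r:=(y'-c)/y$. Dividing \eqref{eq:closed} by
$W+y=2cz+\cdots$ shows that $U=O(n^{-1})$. We can then rewrite
\eqref{eq:closed} as
\[
2yU=2h\sigma yr+2h\sigma U'-U^2+\eta\sigma^2\frac{y''}{y}+O(n^{-3}).
\]
In particular $U=h\sigma r+O(n^{-2})$. Inserting this on the right-hand
side gives
\begin{equation}
\label{eq:U}
\frac{U}{2\sigma}=\frac h2\,r
+\frac{h^2}{4y}\bigl(2\sigma'r+\sigma(2r'-r^2)\bigr)
+\frac{\eta\sigma y''}{4y^2}+O(n^{-3}).
\end{equation}

It remains to simplify. From \eqref{eq:y} we have $yy'=c^2z-(A+B)$ and
$yy''=c^2-(y')^2$. Consequently $zr=\rho$ and
\[
y^3y''=c^2y^2-(yy')^2=c^2d^2-(A+B)^2=-4AB .
\]
Substituting $y'=c+yr$ into $yy''=c^2-(y')^2$ gives $yr^2=-y''-2cr$.
Differentiating $y'=c+yr$ gives $yr'=y''-cr-yr^2=2y''+cr$. Therefore
$y(2r'-r^2)=5y''+4cr$. Since $\av G=(y-\ell+U)/(2\sigma)$,
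Eq.~\eqref{eq:U} becomes
\[
\av G=\frac{y-\ell}{2\sigma}+\frac h2\,r
+h^2r\left(\frac{\sigma'}{2y}+\frac{c\sigma}{y^2}\right)
-(\eta+5h^2)\frac{AB\sigma}{y^5}+O(n^{-3}).
\]
Multiplying by $z$ and subtracting $1$ yields \eqref{eq:main}.
\end{proof}

The Taylor coefficients of $H_0$ involve the homogeneous Narayana
polynomials
\begin{equation}
\label{eq:narayana}
N_k(A,B):=\frac1k\sum_{j=1}^k\binom kj\binom k{j-1}A^jB^{k+1-j}=N_k(B,A).
\end{equation}

\begin{corollary}
\label{co:coeff}
We have
\begin{subequations}
\begin{align}
\label{eq:coeff0}
(1-\theta s)H_0&=\frac{\theta-d}{c}\,s
-\sum_{k\ge1}\frac{N_k(A,B)}{c^{2k+1}}\,s^{k+1},\\
\label{eq:coeff1}
H_1&=\frac\nu2\sum_{k\ge1}\frac{s^k}{c^{2k}}
\sum_{j=0}^k\left(\binom{2k}{2j}-\binom kj^2\right)A^jB^{k-j}.
\end{align}
\end{subequations}
\end{corollary}

\begin{proof}
In the notation of Appendix~\ref{ap:series}, $S=c\,\Pi(s/c^2)^{1/2}$.
Insert \eqref{eq:A1} into \eqref{eq:H0}, and insert \eqref{eq:A2} and
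\eqref{eq:A3} into \eqref{eq:rho}.
\end{proof}

\section{Proper Delay Times and Transmission Eigenvalues}
\label{se:transport}

\subsection{Moments of the Proper Delay Times}

\begin{proposition}
\label{pr:delay}
Let $\beta>0$, $w>1$ and $L:=s^2-2(w+1)s+(w-1)^2$. Then
\begin{subequations}
\begin{align}
\D^{(\beta)}_0&=\frac{w-1-s-\sqrt L}{2},\\
\label{eq:D1}
\D^{(\beta)}_1&=\frac\nu2\cdot\frac{(w-1)^2-(w+1)s-(w-1)\sqrt L}{L},\\
\label{eq:D2}
\D^{(\beta)}_2&=(1+\nu+5\nu^2)\frac{ws^2}{L^{5/2}}
+\nu^2\left(\frac{(w+1)s}{L^{3/2}}+\frac{(w-1)s(s-w-1)}{L^2}\right).
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
The parameters in the second row of \eqref{eq:table} do not depend on
$n$, so $\D_g=H_g$ for $g\le2$. As $c=1-w<0$, we have $S=-\sqrt L$, and
the first two formulae follow at once. The first term of \eqref{eq:H2}
is
\[
-\frac{\nu^2}{L^2}\Bigl((w-1)^2-(w+1)s-(w-1)\sqrt L\Bigr)
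\Bigl(\sqrt L+w-1\Bigr),
\]
which multiplies out to the second term of \eqref{eq:D2}.
\end{proof}

Setting $\nu=0$ and $\nu=1$ gives the second corrections of \cite{MS12}:
\begin{align*}
\D^{(2)}_2&=\frac{ws^2}{L^{5/2}},\\
\D^{(1)}_2&=s\,\frac{(w+1)s^2-(2w^2-3w+2)s+(w-1)^2(w+1)}{L^{5/2}}
+s\,\frac{(w-1)s+1-w^2}{L^2}.
\end{align*}

\begin{corollary}
We have $\D_{1,0}=1/(w-1)$, $\D^{(2)}_{1,2}=0$ and
\begin{align*}
\D_{k,0}&=\frac{N_{k-1}(w,1)}{(w-1)^{2k-1}},&&k\ge2,\\
\D^{(\beta)}_{k,1}&=\frac{\nu}{2(w-1)^{2k}}
\sum_{j=0}^k\left(\binom{2k}{2j}-\binom kj^2\right)w^j,&&k\ge1,\\
\D^{(2)}_{k,2}&=\frac{(k+1)(k+2)w}{12(w-1)^{k+3}}\,
P^{(2,2)}_{k-2}\!\left(\frac{w+1}{w-1}\right),&&k\ge2,
\end{align*}
where $P^{(2,2)}_k$ is the Jacobi polynomial.
\end{corollary}

\begin{proof}
The formulae for $g=0,1$ are Corollary~\ref{co:coeff}. For $g=2$, apply
\eqref{eq:A4} to $ws^2L^{-5/2}$ with $t=s/(w-1)$ and $x=(w+1)/(w-1)$.
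\end{proof}

\subsection{Moments of the Transmission Eigenvalues}
Here $v=1+a/n$ with $a=\nu+\delta/\beta$, so the functions $H_g$ must be
expanded about $v=1$. Write
\[
R:=(u+1)^2-(u-1)^2s,\qquad S_0:=S\big|_{v=1}=\sqrt{(1-s)R}.
\]

\begin{proposition}
\label{pr:trans}
Let $\beta>0$, $\delta>-2$ and $u\ge1$. Then
\begin{subequations}
\begin{align}
\label{eq:T0}
\T^{(\beta,\delta)}_0&=\frac{u+1}{2}
\left(\sqrt{1+\frac{4us}{(u+1)^2(1-s)}}-1\right),\\
\label{eq:T1}
\T^{(\beta,\delta)}_1&=-\frac{\nu us}{(1-s)R}
+\frac{\delta}{2\beta}\left(\frac{u+1}{S_0}-\frac1{1-s}\right),\\
\label{eq:T2}
\T^{(\beta,\delta)}_2&=\frac{us}{S_0^3}
\left(a^2+\nu^2s-(1+\nu+5\nu^2)\frac{us}{R}\right)
+\frac{\nu\delta}{2\beta}\,\Lambda,
\end{align}
\end{subequations}
where
\[
\Lambda:=(u-1)^2s\left(\frac{1-s}{S_0^3}-\frac{u+1}{R^2}\right).
\]
\end{proposition}

\begin{proof}
The coefficients of $H_g$ are rational in $v$ and regular at $v=1$.
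Theorem~\ref{th:main} and Taylor's formula give
\begin{equation}
\label{eq:taylor}
\T_0=H_0,\qquad \T_1=H_1+a\,\partial_vH_0,\qquad
\T_2=H_2+a\,\partial_vH_1+\tfrac12a^2\partial_v^2H_0,
\end{equation}
where, here and below, $H_g$, $\rho$ and all derivatives are evaluated
at $v=1$. The first equation is \eqref{eq:T0}, because
$R=(u+1)^2(1-s)+4us$.

By \eqref{eq:S}, $S^2=S_0^2+2(u+1)(1-s)(v-1)+(v-1)^2$. Hence
\[
\partial_vS=\frac{(u+1)(1-s)}{S_0}=\frac{u+1}{R}\,S_0,\qquad
\partial_v^2S=\frac{1-(\partial_vS)^2}{S_0}=\frac{4us(1-s)}{S_0^3}.
\]
From \eqref{eq:H0} and the two forms of \eqref{eq:rho} we obtain
\begin{gather*}
\partial_vH_0=\frac12\left(\frac{u+1}{S_0}-\frac1{1-s}\right),\qquad
\tfrac12\partial_v^2H_0=\frac{us}{S_0^3},\\
\rho=\frac{(u+1)^2-(u^2+1)s}{S_0^2}-\frac{u+1}{S_0}
=\frac12\left(\frac1{1-s}+\frac{(u+1)^2}{R}\right)-\frac{u+1}{S_0},\\
\partial_v\rho=-s\,\partial_s\frac{u+1}{R}
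-\frac1{S_0}\left(1-\frac{(u+1)^2}{R}\right)=\Lambda .
\end{gather*}
Thus
\[
\frac\rho2+\partial_vH_0=\frac14\left(\frac{(u+1)^2}{R}-\frac1{1-s}\right)
=-\frac{us}{(1-s)R},
\]
which proves \eqref{eq:T1}. In the product appearing in \eqref{eq:H2},
collect separately the terms that are even and odd in $S_0$:
\begin{align*}
\rho\left(\frac{2-s}{2S_0}+\frac{u+1}{R}\right)
&=\frac{u+1}{2R}\left(\frac{(u+1)^2}{R}-1\right)
+\frac{s\bigl((u^2+1)s-(u-1)^2\bigr)}{2S_0^3}\\
&=\frac{us^2}{S_0^3}-\frac\Lambda2 .
\end{align*}
Since $AB=u^2$, the last equation in \eqref{eq:taylor} becomes
\[
\T_2=\nu^2\left(\frac{us^2}{S_0^3}-\frac\Lambda2\right)
-(1+\nu+5\nu^2)\frac{u^2s^2}{RS_0^3}
+\frac{a\nu}{2}\Lambda+\frac{a^2us}{S_0^3}.
\]
This is \eqref{eq:T2}, because $a-\nu=\delta/\beta$.
\end{proof}

The choices $(\nu,a)=(0,\delta/2)$ and $(\nu,a)=(1,1)$ give the two
second corrections proved in \cite{MS12}:
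\[
\T^{(2,\delta)}_2=\frac{\delta^2usR-4u^2s^2}{4(1-s)^{3/2}R^{5/2}},\qquad
\T^{(1,0)}_2=-\frac{us\bigl((u-1)^2s^2+3us-(u+1)^2\bigr)}{(1-s)^{3/2}R^{5/2}}.
\]
The next statement is the conjecture at the end of Sec.~4 of
\cite{MS12}, with its three rational terms placed over a common
denominator.

\begin{corollary}
For $\beta=1$ and $\delta>-2$,
\[
\T^{(1,\delta)}_2=\T^{(1,0)}_2+\frac{\delta s(R+2u\delta)}{2S_0^3}
+\frac{\delta s\,\Theta}{2(s-1)(u+1)^3R^2},
\]
where
\[
\Theta:=3uR^2+(u+1)^4(u^2-5u+1)-s(u^2-1)^2(u^2-4u+1)-3us^2(u-1)^4 .
\]
\end{corollary}

\begin{proof}
Put $\nu=1$ and $a=1+\delta$ in \eqref{eq:T2}. Since
$4u+(u-1)^2(1-s)=R$,
\[
\T^{(1,\delta)}_2-\T^{(1,0)}_2=\frac{\delta s(R+2u\delta)}{2S_0^3}
-\frac{\delta s(u+1)(u-1)^2}{2R^2}.
\]
Expanding $R^2$ shows that $\Theta=(1-s)(u+1)^4(u-1)^2$, so the two
expressions agree.
\end{proof}

Finally, we recover the formulae for the individual moments.

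\begin{corollary}
Let $\lambda:=(u-1)^2/(u+1)^2$. For $k\ge1$,
\[
\T_{k,0}(u)=\frac u{u+1}-\sum_{j=1}^{k-1}\frac{N_j(u^2,1)}{(u+1)^{2j+1}},
\qquad
\T_{k,1}-\T_{k+1,1}=\frac{\nu u\lambda^k}{(u+1)^2}+\frac\delta\beta\,\Phi_k,
\]
where
\[
\Phi_k:=\frac1{(u+1)^{2k+2}}\sum_{j=0}^k
\left(\binom kj^2u^{2j+1}-\binom kj\binom k{j+1}u^{2j+2}\right).
\]
If $u>1$, then also $\Phi_k=\lambda^{k+1}\,\T_{k+1,0}(-u)/(u-1)$.
\end{corollary}

\begin{proof}
The first formula is \eqref{eq:coeff0} at $v=1$. By \eqref{eq:T1} and
\eqref{eq:A2},
\[
\T_{k,1}=\frac\nu4(\lambda^k-1)+\frac\delta{2\beta}
\Biggl(\frac1{(u+1)^{2k}}\sum_{j=0}^k\binom kj^2u^{2j}-1\Biggr).
\]
The second formula follows on taking differences and using
$\binom{k+1}{j+1}^2=\bigl(\binom kj+\binom k{j+1}\bigr)^2$.
For the last one, note that $2\Phi_k$ is the coefficient of $s^{k+1}$ in
\[
(s-1)\left(\frac{u+1}{S_0}-\frac1{1-s}\right)
=1-\sqrt{\frac{1-s}{1-\lambda s}}=\frac{2}{u-1}\,\T_0(-u,\lambda s).
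\]
The final equality holds because the square root in \eqref{eq:T0} is
$\sqrt{(1-\lambda s)/(1-s)}$, and $u\mapsto-u$ inverts $\lambda$.
\end{proof}

\section{Selberg-like Integrals}
\label{se:selberg}

\begin{proposition}
Let $\beta>0$ and $u,v\ge1$. For $g=0,1,2$, the generating function
$\M^{(\beta)}_g$ is the function $H_g$ in \eqref{eq:H}, with the
parameters in the first row of \eqref{eq:table}. In particular,
\begin{align*}
\M^{(\beta)}_{k,0}&=\frac u{u+v}
-\sum_{j=1}^{k-1}\frac{N_j\bigl(v,u(u+v-1)\bigr)}{(u+v)^{2j+1}},\\
\M^{(\beta)}_{k,1}&=\frac{\nu\,v^k}{2(u+v)^{2k}}
\sum_{j=0}^k\left(\binom{2k}{2j}-\binom kj^2\right)
\left(\frac{u(u+v-1)}{v}\right)^j .
\end{align*}
\end{proposition}

\begin{proof}
The parameters are independent of $n$, so this is Theorem~\ref{th:main}
combined with Corollary~\ref{co:coeff}.
\end{proof}

\begin{remark}
Two other descriptions of the leading order discussed in \cite{MS12}
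follow directly. Squaring $S=2(1-s)H_0+u+v-(u+1)s$ gives the equation of
Novaes \cite{Nov11},
\[
(1-s)H_0^2+\bigl(u+v-(u+1)s\bigr)H_0=us .
\]
Next, let $\lambda_\pm:=(\sqrt A\pm\sqrt B)^2/c^2$ be the zeros of
$y^2$. The Stieltjes transform of the semicircle is
\[
\frac1\pi\int_{\lambda_-}^{\lambda_+}
\frac{\sqrt{(x-\lambda_-)(\lambda_+-x)}}{z-x}\,\mathrm dx
=z-\frac{\lambda_++\lambda_-}{2}-\frac yc .
\]
Comparing coefficients of $z^{-k}$ by means of \eqref{eq:A1} gives, for
$k\ge1$,
\[
\frac{u+v}{2\pi}\int_{\lambda_-}^{\lambda_+}
x^{k-1}\sqrt{(x-\lambda_-)(\lambda_+-x)}\,\mathrm dx
=\frac{N_k(A,B)}{c^{2k+1}}=\M_{k,0}-\M_{k+1,0}.
\]
This is the link with the limiting density of the Jacobi ensembles.
\end{remark}

\section{Conclusions and Outlook}
\label{se:conclusions}

The expansions of Mezzadri and Simm, including the case they
conjectured, all come from two iterations of Eq.~\eqref{eq:closed}. The
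symmetry class enters only through numerical parameters, and the delay
times differ from the transmission eigenvalues only in the polynomials
$\sigma$ and $\ell$.

Since $\av{\xi^3}=O(n^{-4})$, the two identities of
Proposition~\ref{pr:two} also determine the third correction. Beyond
that order one needs further test functions in Lemma~\ref{le:parts}.

The argument is short because, for these weights, integration by parts
preserves the finitely generated modules $\A_m$. It is not a substitute
for \cite{BG13} in the case of general potentials or non-polynomial
statistics. As in \cite{MS12}, the error terms are for fixed $k$. It
would be interesting to make Lemma~\ref{le:key} quantitative enough to
allow $k$ to grow with $n$.

\appendix
\numberwithin{equation}{section}
\section{Classical Generating Functions}
\label{ap:series}

The following series are used only to extract Taylor coefficients, and
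not in the proof of Theorem~\ref{th:main}. Let
\[
\Pi(t):=1-2(A+B)t+(A-B)^2t^2=(1-\mu_+t)(1-\mu_-t),\qquad
\mu_\pm:=(\sqrt A\pm\sqrt B)^2 .
\]
Then
\begin{align}
\label{eq:A1}
\Pi(t)^{1/2}&=1-(A+B)t-2\sum_{k\ge1}N_k(A,B)\,t^{k+1},\\
\label{eq:A2}
\Pi(t)^{-1/2}&=\sum_{k\ge0}t^k\sum_{j=0}^k\binom kj^2A^jB^{k-j},\\
\label{eq:A3}
\frac{1-(A+B)t}{\Pi(t)}&=\sum_{k\ge0}\frac{\mu_+^k+\mu_-^k}{2}\,t^k
=\sum_{k\ge0}t^k\sum_{j=0}^k\binom{2k}{2j}A^jB^{k-j},\\
\label{eq:A4}
(1-2xt+t^2)^{-5/2}&=\sum_{k\ge0}\frac{(k+3)(k+4)}{12}\,P_k^{(2,2)}(x)\,t^k .
\end{align}
Equation~\eqref{eq:A1} is the generating function of the Narayana
numbers \cite[Exercise~6.36]{Sta99}. Equations~\eqref{eq:A2} and
\eqref{eq:A4} are those of the Legendre and Gegenbauer polynomials
\cite[Secs.~4.3 and~4.7]{Sze39}. Equation~\eqref{eq:A3} follows from
partial fractions and the binomial theorem.

\end{document}
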